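\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kb}{\bar{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
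\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\rk}{rk}

\title[Linearisable finite groups of birational maps of the plane]{Linearisable finite groups of birational maps of the plane over a perfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07; 14J26; 14L30; 14G12; 14G17}

\begin{document}
\begin{abstract}
We determine which finite subgroups of the plane Cremona group over a perfect field are conjugate to groups of projective transformations, with no assumption on the characteristic or on the order of the group. Over $\Q$, this yields non-linearisable elements of order $2$ and $3$ that are linearisable over every completion, and infinitely many conjugacy classes of elements of order $3$ that become linearisable after adding one variable.
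\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a perfect field and let $\Bir(\Pp^2_k)$ be the group of birational transformations of the plane defined over $k$. A finite subgroup $G\subset\Bir(\Pp^2_k)$ is \emph{linearisable} if it is conjugate to a subgroup of $\Aut(\Pp^2_k)=\PGL(3,k)$. The linearisation problem asks which finite subgroups have this property. By the work of Yu.~Manin and V.A.~Iskovskikh (see \cite{Isk79}), $G$ is conjugate to a group of automorphisms of a rational surface $X$ of one of two kinds:
\begin{enumerate}
\item a Del Pezzo surface with $\rk(\Pic(X)^G)=1$;
\item a conic bundle with $\rk(\Pic(X)^G)=2$.
\end{enumerate}
To solve the problem is to say, for each such action, whether it is birational to an action on $\Pp^2_k$.

Over $\C$, the answer for involutions is contained in the classification of L.~Bayle and A.~Beauville \cite{BaBe00}. The other prime orders were treated by T.~de Fernex \cite{dF04} and by A.~Beauville and J.~Blanc \cite{BeBl04}, and abelian groups by J.~Blanc \cite{Bla09}. For general groups, many cases were settled by I.~Dolgachev and V.A.~Iskovskikh \cite{DoIs09a}, and the problem was solved over algebraically closed fields of characteristic zero by A.~Pinardin, A.~Sarikyan and E.~Yasinsky \cite{PSY24}. Their answer is a list of groups, obtained by combining the Sarkisov program with the classification of the finite groups acting on each surface. See also the work of I.~Cheltsov, Yu.~Tschinkel and Zh.~Zhang \cite{CTZ26} on the conjugacy of actions on Del Pezzo surfaces.

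Over other fields, only partial results were known. For $k=\R$, E.~Yasinsky studied groups of odd order \cite{Yas16} and groups acting on Del Pezzo surfaces \cite{Yas22}, and I.~Dolgachev decided the question for three actions of the symmetric group $\mathfrak S_3$ \cite[Appendix~A]{BoDo15}. Real involutions were classified by I.~Cheltsov, F.~Mangolte, E.~Yasinsky and S.~Zimmermann \cite{CMYZ}. Over global fields, B.~Kunyavskii \cite{Kun25} used a cohomological obstruction to find involutions of $\Pp^n$, $n\geq3$, that are linearisable over every completion but not over the field itself.

We solve the linearisation problem for all finite groups over all perfect fields (Theorem~\ref{Main1}). Groups whose order is divisible by the characteristic are included. The proof uses no classification of finite groups. It rests on the following observation: the existence of a rational fixed point, which is not a birational invariant of the action, can be destroyed by only one of the Sarkisov links that occur in the problem, namely the blow-up $\F_1\to\Pp^2$. This reduces the question to Hirzebruch surfaces, where we answer it by Hilbert's Theorem 90 and, in the wild case, by a sum of local invariants on the base.

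Our second result (Theorem~\ref{Main2}) describes two phenomena over $\Q$. The local--global principle for linearisation fails already in the plane, both for involutions and for elements of order $3$. Moreover, an element of prime order can be stably linearisable without being linearisable. Over $\C$ this is impossible in the plane, by a theorem of F.~Bogomolov and Yu.~Prokhorov \cite{BoPr13}.

The two theorems are stated in Section~\ref{Sec:Results}, together with the examples that they involve. Section~\ref{Sec:Links} recalls the list of Sarkisov links. Sections~\ref{Sec:DP} and~\ref{Sec:CB} construct the linearisations, for Del Pezzo surfaces and for conic bundles respectively. In Section~\ref{Sec:Connection} we show that no other action is linearisable, and complete the proofs.

\section{Results}\label{Sec:Results}
Throughout, $k$ is a perfect field of characteristic $p\geq0$, $\kb$ is an algebraic closure and $G$ is a finite group. An integer is always considered prime to $p$ when $p=0$. Varieties and maps are defined over $k$ unless we say otherwise.

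A \emph{$G$-surface} is a smooth projective surface $X$, birational to $\Pp^2$ over $k$, with a faithful action of $G$. Such a surface has a $k$-point. We call $X$ \emph{linearisable} if it is $G$-equivariantly birational to $\Pp^2$ with some action of $G$ by automorphisms. The group
\[\Gamma:=G\times\Gal(\kb/k)\]
acts on $\overline X:=X\times_k\kb$. By an \emph{orbit} we mean a $\Gamma$-orbit of $\kb$-points. A \emph{fixed point} is an orbit of length one, that is, a $k$-rational point fixed by $G$. We use the same words for actions on $\Pp^1$.

\begin{definition}
A \emph{Mori fibration} is a $G$-surface $X$ such that either
\begin{enumerate}[$(i)$]
\item $X$ is a Del Pezzo surface and $\rk(\Pic(X)^G)=1$, or
\item $X$ is endowed with an equivariant conic bundle $\pi\colon X\to\Pp^1$ and $\rk(\Pic(X)^G)=2$.
\end{enumerate}
With $d=(K_X)^2$, we say that $X$ belongs to the family $\cD_d$ in case $(i)$ and to the family $\cC_d$ in case $(ii)$.
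\end{definition}

The families with $d\geq5$ are $\cD_9$, $\cD_8$, $\cD_6$, $\cD_5$, $\cC_8$, $\cC_6$ and $\cC_5$ (see Remark~\ref{Rem:Families}). The surface in $\cD_9$ is $\Pp^2$, and those in $\cC_8$ are the Hirzebruch surfaces $\F_n$, $n\geq0$. For the latter we have an exact sequence
\[1\to N\to G\to\Aut(\Pp^1)=\PGL(2,k),\]
where $N$ is the subgroup acting trivially on the base. An action of $G$ on $\Pp^1$ is said to \emph{lift} if the homomorphism $G\to\PGL(2,k)$ factors through $\GL(2,k)$.

One more invariant is needed when $X=\F_n$, $n\geq1$, and $|N|$ is divisible by $p>0$. Let $S$ be the negative section. We cover $X\setminus S$ by the usual charts $(t,y)$ and $(1/t,y/t^n)$. The sections of $\overline X\to\Pp^1$ other than $S$ are the graphs $y=s(t)$ with $s\in\kb(t)$. The group $\Gamma$ permutes them, and we write $\gamma\cdot s$ for this action. For $f\in\kb(t)$ and $b\in\kb$, let $v_b(f)$ be the order of $f$ at $b$, and put $v_\infty(f):=n-\deg f$. Denoting by $\Gamma_b$ the stabiliser of $b\in\Pp^1(\kb)$, we set
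\begin{equation}\label{Eq:nu}
e_b:=\max_{s\in\kb(t)}\ \min_{\gamma\in\Gamma_b}\ v_b(\gamma\cdot s-s),
\qquad
\nu(X):=n-\sum_{b\in\Pp^1(\kb)}e_b .
\end{equation}
We will see in Subsection~\ref{Sec:Wild} that the sum is finite and that $0\leq\nu(X)\leq n$.

The following examples illustrate the statements below.

\begin{example}\label{Ex:Wild}
Let $p>0$ and let $G=(\Z/p\Z)^2$ act on $X=\F_n$, $n\geq 1$, by $(t,y)\mapsto(t,y+i+jt^n)$. Then $e_b\leq\min(v_b(1),v_b(t^n))=0$ for each $b$, so $\nu(X)=n$.
\end{example}

\begin{example}\label{Ex:Inv}
We denote by $\iota\in\Bir(\Pp^2_\Q)$ the involution
\[\iota\colon(t,y)\dasharrow\left(-t,\ \frac{23\,(t^6-6t^4+9t^2+23)}{y}\right).\]
\end{example}

\begin{example}\label{Ex:Order3}
For $d\in\Q^*$, let $Q_d\subset\Pp^3_\Q$ be the quadric
\[x^2+xy+y^2=z^2-dw^2.\]
It contains the point $(w:x:y:z)=(0:1:0:1)$ and is thus rational over $\Q$. The automorphism
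\[g_d\colon(w:x:y:z)\mapsto(w:y:-x-y:z)\]
of $Q_d$ has order $3$ and defines a conjugacy class in $\Bir(\Pp^2_\Q)$.
\end{example}

Every finite subgroup of $\Bir(\Pp^2_k)$ comes from a Mori fibration, so the first theorem decides the linearisation problem. It can be applied to any Mori fibration that represents the group.

\begin{theorem}\label{Main1}
Let $k$ be a perfect field and let $G$ be a finite group. A Mori fibration $X$ is linearisable if and only if one of the following holds:
\begin{enumerate}[$(1)$]
\item $X=\Pp^2$, or $X$ is a conic bundle with $(K_X)^2=5$.
\item $X$ belongs to $\cD_8$, $\cD_5$ or $\cC_6$, and has a fixed point.
\item $X$ belongs to $\cD_6$ and has a fixed point $q$ such that the blow-up of $X$ at $q$ again has a fixed point.
\item $X$ is the conic bundle $\F_0=\Pp^1\times\Pp^1$, and either $X$ has a fixed point, or the actions on both factors lift and $G$ is isomorphic to a subgroup of $\GL(2,k)$.
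\item $X=\F_n$ with $n\geq1$, $|N|$ is prime to $p$, and the action on the base lifts.
\item $X=\F_n$ with $n\geq1$, $|N|$ is divisible by $p>0$, and either $\nu(X)=1$, or $\nu(X)=0$ and the base has a fixed point.
\end{enumerate}
In particular, no Mori fibration with $(K_X)^2\leq4$ is linearisable.
\end{theorem}

\begin{theorem}\label{Main2}
The maps of Examples~$\ref{Ex:Inv}$ and~$\ref{Ex:Order3}$ have the following properties.
\begin{enumerate}[$(1)$]
\item The involution $\iota$ and the element $g_{13}$ of order $3$ are linearisable over $\R$ and over $\Q_\ell$ for every prime $\ell$, but not over $\Q$.
\item The elements $g_d$, where $d>1$ is a square-free integer, generate pairwise non-conjugate subgroups of $\Bir(\Pp^2_\Q)$, none of which is linearisable.
\item For each $d$, the automorphism $g_d\times\mathrm{id}$ of $Q_d\times\Pp^1$ is birationally conjugate over $\Q$ to a linear automorphism of $\A^3$.
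\end{enumerate}
\end{theorem}

\begin{remark}
Condition $(3)$ of Theorem~\ref{Main1} asks for two fixed points, the second of which may be infinitely near the first. The lifting condition in $(5)$ is automatic when $n$ is odd (Lemma~\ref{Lem:Am}). The action of Example~\ref{Ex:Wild} is linearisable only for $n=1$.
\end{remark}

\begin{remark}
For $k$ algebraically closed of characteristic zero, Theorem~\ref{Main1} is the main theorem of \cite{PSY24} in another form. For involutions it becomes a single condition, see Corollary~\ref{Cor:Inv}.
\end{remark}

\section{Surface automorphisms and links}\label{Sec:Links}
Every finite subgroup of $\Bir(\Pp^2_k)$ is conjugate to a group of automorphisms of a smooth projective surface \cite{DoIs09b}, and every $G$-surface has an equivariant birational morphism to a Mori fibration (\cite[Theorem~1G]{Isk79}, \cite[Theorem~2.6]{ESS25}). A conic bundle has $8-(K_X)^2$ singular fibres over $\kb$. It is a Mori fibration exactly when the two components of each of them are exchanged by some element of $\Gamma$. If this fails for some fibre, the $\Gamma$-translates of one of its components are disjoint and can be contracted.

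\begin{remark}\label{Rem:Families}
The blow-up of $\Pp^2_{\kb}$ in one or two points has a distinguished $(-1)$-curve. Hence $\cD_7$ is empty, and $\overline X\simeq\Pp^1\times\Pp^1$ for $X$ in $\cD_8$. The family $\cC_7$ is empty by Lemma~\ref{Lem:FewFibres} below. As $X(k)\neq\emptyset$, a surface in $\cD_9$ is $\Pp^2$. For the same reason, and since $\mathrm{Br}(\Pp^1_k)=\mathrm{Br}(k)$, a surface in $\cC_8$ is a Hirzebruch surface over $k$.
\end{remark}

The next result is due to Iskovskikh \cite[Theorems~2.5 and~2.6]{Isk96}; see also \cite[\S7]{DoIs09a}. For the simultaneous action of $G$ and of the Galois group, in any characteristic, we refer to \cite[\S2.2 and Proposition~2.10]{ESS25}. We state only the part of the classification that we need.

\begin{thm}\label{Thm:Links}
Every equivariant birational map between Mori fibrations is a composition of isomorphisms of Mori fibrations and of links $X\dasharrow X'$ of the following types.
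\begin{enumerate}[$(i)$]
\item \emph{Type $\mathrm{I}$.} $X'\to X$ is the blow-up of an orbit of length $r$, and $(X,r,X')$ is one of
\[(\Pp^2,1,\F_1),\quad(\Pp^2,4,\cC_5),\quad(\cD_8,2,\cC_6),\quad(\cD_4,1,\cC_3).\]
\item \emph{Type $\mathrm{II}$.} There are morphisms $X\leftarrow Y\to X'$ which blow up orbits of lengths $r$ and $r'$, and one of the following holds.
\begin{enumerate}[$(a)$]
\item $X$ and $X'$ are conic bundles, $r=r'$, and the link is an \emph{elementary transformation}: it blows up points lying in distinct smooth fibres and contracts these fibres.
\item $X$ and $X'$ belong to the same family $\cD_d$ and $r=r'$. If $d\geq5$, then $r\geq2$.
\item Up to inverting the link, $(X,r;X',r')$ is one of
\[(\cD_9,2;\cD_8,1),\quad(\cD_9,5;\cD_5,1),\quad(\cD_8,3;\cD_6,1),\quad(\cD_8,5;\cD_5,2).\]
\end{enumerate}
\item \emph{Type $\mathrm{III}$.} The inverse of a link of type $\mathrm{I}$.
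\item \emph{Type $\mathrm{IV}$.} A change of conic bundle on one surface $X=X'$. Here $(K_X)^2\in\{1,2,4\}$ or $X=\Pp^1\times\Pp^1$.
\end{enumerate}
\end{thm}

For an abelian group over $\C$, the existence of a fixed point is a birational invariant (J.~Koll\'ar and E.~Szab\'o, appendix to \cite{ReYo00}). This is false in our setting: a linear action of $\Z/3\Z$ on $\Pp^2_\Q$ has exactly one fixed point, and the blow-up of this point has none. The following substitute is enough for us.

\begin{lemma}\label{Lem:Fixed}
Let $X\dasharrow X'$ be a link and let $q\in X$ be a fixed point.
\begin{enumerate}[$(a)$]
\item Unless the link is of type $\mathrm{I}$ with $r=1$, the surface $X'$ has a fixed point.
\item If the link is of type $\mathrm{II}$ with $r,r'\geq2$, it is a local isomorphism at $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
An equivariant morphism sends fixed points to fixed points, which settles types III and IV. An orbit of length at least $2$ does not contain $q$, so $q$ lifts to a fixed point of its blow-up. This settles types I and II when $r\geq2$. If moreover $r'\geq2$, the curves contracted by $Y\to X'$ are disjoint and transitively permuted by $\Gamma$, so they contain no fixed point. This proves $(b)$.

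It remains to consider type II with $r=1$. If $r'=1$, the centre of $Y\to X'$ is a fixed point. If $r'\geq2$, we are in case $(c)$, with $X'$ in $\cD_9$ or $\cD_8$. We exclude these three links, together with the links of type I with $r=1$, from assertion $(a)$; they are treated separately where they occur.
\end{proof}

\begin{remark}\label{Rem:Fixed}
We will use Lemma~\ref{Lem:Fixed}$(a)$ only in the form that has just been proved: a fixed point of $X$ gives one of $X'$ if the link is of type III or IV, if $r\geq2$, or if $r'=1$. This covers all elementary transformations. Of the three excluded links of type II, two end at $\Pp^2$, where Theorem~\ref{Main1} imposes no condition. The third goes from $\cD_6$ to $\cD_8$, and is the reason for the second fixed point in condition $(3)$. The observation made in the introduction is to be understood with these provisos.
\end{remark}

\section{Del Pezzo surfaces with $\rk(\Pic(X)^G)=1$}\label{Sec:DP}
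Here we linearise the Del Pezzo surfaces of Theorem~\ref{Main1}. Recall that a $\Gamma$-invariant set of disjoint $(-1)$-curves of $\overline X$ can be contracted equivariantly over $k$, and that a $G$-surface with $(K_X)^2=9$ is $\Pp^2$.

\subsection{Case: $(K_X)^2=8$.}
\begin{lemma}\label{Lem:DP8}
Let $X$ be a $G$-surface with $\overline X\simeq\Pp^1\times\Pp^1$. If $X$ has a fixed point, it is linearisable.
\end{lemma}
\begin{proof}
Blow up the point. The strict transforms of the two fibres through it form an invariant pair of disjoint $(-1)$-curves, whose contraction is a surface of degree $9$.
\end{proof}

\subsection{Cases: $(K_X)^2=6$ and $(K_X)^2=5$.}
\begin{lemma}\label{Lem:General}
Let $X$ belong to $\cD_d$ with $d\in\{5,6\}$, and let $q$ be a fixed point. The blow-up of $q$ is a Del Pezzo surface of degree $d-1$.
\end{lemma}
\begin{proof}
The graph of $(-1)$-curves of $\overline X$ is a hexagon or the Petersen graph. It has no triangle, so at most two $(-1)$-curves pass through $q$. Their sum $D$ is $\Gamma$-invariant, hence numerically equal to $-aK_X$ for some $a\geq0$. Intersecting with a $(-1)$-curve shows that $a\in\Z$. Since $ad=-K_X\cdot D\leq2$, we get $D=0$. So $q$ lies on no $(-1)$-curve. Over $\kb$, its blow-up is therefore the blow-up of four or five distinct points of the plane, no three of which are collinear.
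\end{proof}

\begin{prop}\label{Prop:DP56}
Let $X$ belong to $\cD_5$ or $\cD_6$, let $q$ be a fixed point and let $Y\to X$ be its blow-up. If $X$ belongs to $\cD_5$, or if $Y$ has a fixed point, then $X$ is linearisable.
\end{prop}
\begin{proof}
Let $E\subset Y$ be the exceptional curve. If $Y$ has degree $4$, exactly five other $(-1)$-curves meet $E$, and they are disjoint. Their contraction has degree $9$.

If $Y$ has degree $5$, exactly three other $(-1)$-curves meet $E$. They are disjoint, and each of the remaining $(-1)$-curves meets one of them. Their contraction $X'$ is thus a Del Pezzo surface of degree $8$ without $(-1)$-curves, so $\overline{X'}\simeq\Pp^1\times\Pp^1$. A fixed point of $Y$ gives one of $X'$, and Lemma~\ref{Lem:DP8} applies.
\end{proof}

\section{Conic bundle case}\label{Sec:CB}
\subsection{Conic bundles with one, two or three singular fibres}
The following lemma goes back to \cite{Isk79}. We include the proof.

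\begin{lemma}\label{Lem:FewFibres}
Let $X$ belong to $\cC_{8-r}$ with $1\leq r\leq3$. Then $r\neq1$, and there is an equivariant birational morphism $X\to X'$, where $\overline{X'}\simeq\Pp^1\times\Pp^1$ if $r=2$ and $X'=\Pp^2$ if $r=3$.
\end{lemma}
\begin{proof}
Contracting one component of each singular fibre of $\overline X$ gives a surface $\F_m$, and changing one choice changes $m$ by $1$. So $\overline X$ has sections of negative self-intersection. Let $S$ be any of them, with $S^2=-n$. If $\gamma\in\Gamma$ exchanges the components of a singular fibre, then $S'=\gamma(S)$ differs from $S$. The number of singular fibres in which $S$ and $S'$ meet different components equals $-(S-S')^2=2n+2\,S\cdot S'$. Hence $2n\leq r\leq3$, so $n=1$ and $r\geq2$.

Contract the components of singular fibres that are disjoint from $S$, and then $S$. This presents $\overline X$ as the blow-up of distinct points $q_0,\dots,q_r\in\Pp^2$, the fibres being the lines through $q_0$. No line through $q_0$ contains two of the other points, and $q_1,q_2,q_3$ are not collinear because there is no section of square $-2$. So $X$ is a Del Pezzo surface. Its negative sections are $S$ and the lines $q_iq_j$, $1\leq i<j\leq r$. They form an invariant set of disjoint $(-1)$-curves, which we contract. If $r=3$ there are four of them, and we obtain $\Pp^2$. If $r=2$ they are two opposite sides of the hexagon, and we obtain a form of $\Pp^1\times\Pp^1$.
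\end{proof}

\subsection{Lifting the action on the base}
For a $G$-surface $X$, let $\Am(X)$ be the quotient of $\Pic(X)^G$ by the classes of the line bundles that admit a $G$-linearisation. This is the Amitsur group of \cite{BCDP23}, taken over $k$.

\begin{lemma}\label{Lem:Am}
\begin{enumerate}[$(a)$]
\item The group $\Am(X)$ is an equivariant birational invariant.
\item Let $X=\F_n$ belong to $\cC_8$. If $n\geq1$, then $\Am(X)=0$ if and only if the action on the base lifts. If $n=0$, then $\Am(X)=0$ if and only if the actions on both factors lift.
\item If $n$ is odd, then $\Am(\F_n)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ It suffices to consider the blow-up $\eta\colon Y\to X$ of an orbit, with exceptional divisor $E$. Then $\Pic(Y)^G=\eta^*\Pic(X)^G\oplus\Z E$. The bundle $\cO(E)$ is linearised. Since $\eta_*\eta^*\cL=\cL$, a line bundle $\cL$ on $X$ admits a linearisation if and only if $\eta^*\cL$ does.

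$(b)$ Let $F$ be the class of a fibre. As $H^0(X,\cO(F))=H^0(\Pp^1,\cO(1))$, the class $F$ vanishes in $\Am(X)$ if and only if the action on the base lifts. The group $\Pic(X)$ is generated by $F$ and by the invariant curve $S$ if $n\geq1$, and by the two fibre classes if $n=0$.

$(c)$ The classes $S$, $\pi^*K_{\Pp^1}=-2F$ and $K_X=-2S-(n+2)F$ vanish in $\Am(X)$. For $n$ odd they generate $\Pic(X)$.
\end{proof}

\subsection{Hirzebruch surfaces with $|N|$ prime to $p$}
\begin{prop}\label{Prop:Tame}
Let $X=\F_n$ belong to $\cC_8$, with $n\geq0$. Assume that $\pi$ has a $G$-invariant section defined over $k$, that $|N|$ is prime to $p$, and that the action on the base lifts. Then $X$ is equivariantly birational to a two-dimensional representation of $G$. In particular, $X$ is linearisable and $G$ is isomorphic to a subgroup of $\GL(2,k)$.
\end{prop}
\begin{proof}
The complement of the section is a torsor under a $G$-linearised line bundle $\cL$ on $\Pp^1$. Let $K=k(t)$ be the function field of the base and let $L$ be the generic fibre of $\cL$. The group $N$ acts faithfully by affine maps on the generic fibre of the torsor, and contains no non-trivial translation. So $N$ is cyclic and acts on $\cL$ through an injective character $\lambda\colon N\to k^*$.

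The generic fibre of the torsor has a $G$-invariant $K$-point. If $N\neq1$, we take the only point fixed by $N$. If $N=1$, then $G$ acts faithfully on $K$, and such a point exists because $H^1(G,L)=0$. Hence $X$ is equivariantly birational to the total space of $\cL$.

Write the base as $\Pp(V)$, where $V$ is a representation of $G$. This linearises the tautological bundle $\cO(-1)\subset V\times\Pp(V)$. The group $N$ acts on $V$ by scalars, through a character $\omega$. Two linearisations of a line bundle on $\Pp^1$ differ by a character of $G$, so $\cL\simeq\cO(-1)^{\otimes m}\otimes\chi$ for some $m\in\Z$ and some $\chi\colon G\to k^*$. Thus
\[\lambda=\omega^m\,\chi|_N,\qquad \omega^2=(\det V)|_N .\]
We claim that $\lambda\omega^{-1}$ extends to a character $\psi\colon G\to k^*$. If $m$ is odd, we take $\psi=(\det V)^{(m-1)/2}\chi$. If $m$ is even, then $\lambda$ extends to $(\det V)^{m/2}\chi$, and every character of $N$ is a power of $\lambda$. This proves the claim.

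Replace $V$ with $V\otimes\psi$, which does not change the action on $\Pp(V)$. Now $N$ acts through the same character on $\cL$ and on $\cO(-1)$. The generic fibre of $\cL^{-1}\otimes\cO(-1)$ is then a $K$-vector space with a semilinear action of $G/N$, and $G/N$ acts faithfully on $K$. By Hilbert's Theorem 90 it has a non-zero invariant vector. This vector is an equivariant birational map from the total space of $\cL$ to that of $\cO(-1)$, which is the blow-up of the origin in $V$. Finally, $V$ is an open subset of $\Pp(V\oplus k)$.
\end{proof}

\subsection{The surface $\Pp^1\times\Pp^1$}
\begin{lemma}\label{Lem:Triangular}
Assume that $p>0$, that $G$ is isomorphic to a subgroup of $\GL(2,k)$, and that $G$ has a non-trivial normal $p$-subgroup. Then every action of $G$ on $\Pp^1$ that lifts has a fixed point.
\end{lemma}
\begin{proof}
The vectors of $k^2$ fixed by the normal $p$-subgroup form a $G$-invariant line, so $G$ is triangular. The diagonal entries give a homomorphism $G\to k^*\times k^*$, whose kernel $P$ is a $p$-group. If $W$ is a non-zero representation of $G$ over $k$, then $W^P\neq0$. Since $G/P\subset k^*\times k^*$, its action on $W^P$ is diagonalisable over $k$. So $W$ contains a $G$-invariant line.
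\end{proof}

The monomial change of coordinates at the end of the next proof corresponds to the treatment of dihedral groups in \cite{PSY24}.

\begin{prop}\label{Prop:F0}
Let $X=\Pp^1\times\Pp^1$ belong to $\cC_8$. If the actions on both factors lift and $G$ is isomorphic to a subgroup of $\GL(2,k)$, then $X$ is linearisable.
\end{prop}
\begin{proof}
Write $X=\Pp(W_1)\times\Pp(W_2)$, where $W_1,W_2$ are representations of $G$, and view $G$ as a subgroup of $\GL(R)$, with $R=k^2$. Let $N_i$ be the kernel of the action on $\Pp(W_i)$. The normal subgroups $N_1$ and $N_2$ intersect trivially, so they commute, and $N_1$ acts faithfully on $\Pp(W_2)$. Up to exchanging the factors, there are three cases.

$(a)$ \emph{$N_1=1$.} Then $G$ acts faithfully on $K=k(\Pp(W_1))$. By Hilbert's Theorem 90, $W_2\otimes_kK$ has a non-zero invariant vector. It defines an invariant section of the first projection, and Proposition~\ref{Prop:Tame} applies.

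$(b)$ \emph{$N_1\neq1$ consists of scalars of $\GL(R)$.} Then $N_1$ is central and cyclic, of an order $m$ prime to $p$, and $k$ contains the $m$-th roots of unity. A generator has two distinct eigenvalues on $W_2$, both in $k$. Its eigenlines are $G$-invariant and give invariant sections of the first projection. Proposition~\ref{Prop:Tame} applies again.

$(c)$ \emph{Each $N_i$ contains a non-scalar element $h_i$.} The centraliser of $h_i$ in $\mathrm{End}(R)$ is the two-dimensional algebra $k[h_i]$. Hence $E:=k[h_1]=k[h_2]$ contains $N_1$ and $N_2$. It is spanned by $N_1$, so it is normalised by $G$, and $A:=G\cap E^*$ is an abelian normal subgroup of $G$.

Suppose that $E$ is not reduced. Then $h_1$ is not semisimple, so $p>0$ and $A$ has a non-trivial Sylow $p$-subgroup. By Lemma~\ref{Lem:Triangular} both factors have a fixed point, and we conclude by Lemma~\ref{Lem:DP8}.

Otherwise $E$ is \'etale, since $k$ is perfect, and $|A|$ is prime to $p$. The group $\Gamma$ permutes the two eigenlines of $E$ in $R\otimes\kb$ through a character $\varepsilon\colon\Gamma\to\{\pm1\}$, and $A=G\cap\ker\varepsilon$. The characters $\lambda_1,\lambda_2$ of $A$ on these lines generate $\widehat A=\Hom(A,\kb^*)$. Therefore $\ker\varepsilon$ acts trivially on $\widehat A$.

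As $A$ contains $N_1$ and $N_2$, it acts non-trivially on each $\Pp(W_i)$. So $W_i\otimes\kb$ is the sum of two eigenlines of $A$ with distinct characters. The group $\Gamma$ permutes them through a character $\varepsilon_i$, which is trivial on $\ker\varepsilon$. If $\varepsilon_1$ or $\varepsilon_2$ is trivial, one of the factors has a fixed point and Proposition~\ref{Prop:Tame} applies to the projection onto the other. We may thus assume that $\varepsilon_1=\varepsilon_2=\varepsilon\neq1$.

Choose over $\kb$ a coordinate $x_i$ on $\Pp(W_i)$ whose zero and pole are the two eigenlines. Then
\begin{equation}\label{Eq:Monomial}
\gamma(x_i)\in\kb^*\cdot x_i^{\varepsilon(\gamma)}\quad\text{for all }\gamma\in\Gamma .
\end{equation}
The group $A$ multiplies $x_i$ by a character $\psi_i$, and $\psi_1,\psi_2$ generate $\widehat A$ because $A$ acts faithfully on $X$. An element $\gamma$ with $\varepsilon(\gamma)=-1$ inverts $\psi_1$ and $\psi_2$, hence all of $\widehat A$. It also exchanges $\lambda_1$ and $\lambda_2$. So $\lambda_2=\lambda_1^{-1}$, and $\widehat A$ is cyclic. There is then a basis $(a,b),(c,d)$ of $\Z^2$ such that $\psi_1^a\psi_2^b$ generates $\widehat A$. Put
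\[y_1=x_1^ax_2^b,\qquad y_2=x_1^cx_2^d .\]
By \eqref{Eq:Monomial}, the fields $\kb(y_1)$ and $\kb(y_2)$ are $\Gamma$-invariant. They descend to the function fields of two conics $C_1,C_2$ with an action of $G$, and $X$ is equivariantly birational to $C_1\times C_2$. This surface has a $k$-point, so $C_1\simeq C_2\simeq\Pp^1$. By Lemma~\ref{Lem:Am}, both actions lift. The group $A$ acts faithfully on $C_1$, and the elements of $G\setminus A$ exchange the zero and the pole of $y_1$. Hence $G$ acts faithfully on $C_1$, and $C_1\times C_2$ falls under case $(a)$.
\end{proof}

\subsection{Hirzebruch surfaces with $|N|$ divisible by $p$}\label{Sec:Wild}
In this subsection $X=\F_n$ with $n\geq1$, and $p>0$ divides $|N|$. The complement of the negative section $S$ is a torsor under $\cL=\cO(n)$. The difference of two sections other than $S$ is a rational section of $\cL$, and $v_b$ is its order at $b$.

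The group $N$ acts on the generic fibre of $X\setminus S$ by affine maps. Its translations form a non-trivial $p$-subgroup, which is normal in $G$. Fix one of them, $\tau\colon(t,y)\mapsto(t,y+u(t))$, where $0\neq u\in H^0(\Pp^1,\cL)$. Taking $s=0$ in \eqref{Eq:nu} gives $e_b\geq0$, and taking $\gamma=\tau$ gives $e_b\leq v_b(u)$. As $\sum_bv_b(u)=n$, we get $0\leq\nu(X)\leq n$. Note also that $e_b$ is constant on each orbit.

By a \emph{model} of $X$ we mean a surface $X'\to\Pp^1$ of the family $\cC_8$ together with an equivariant birational map $X\dasharrow X'$ over $\Pp^1$.

\begin{prop}\label{Prop:Wild}
The surface $X$ has a model isomorphic to $\F_m$ if and only if $m=\nu(X)+\deg D$ for some effective $\Gamma$-invariant divisor $D$ on $\Pp^1_{\kb}$.
\end{prop}
\begin{proof}
For $b\in\Pp^1(\kb)$ and $j\in\Z$, a \emph{disc of level $j$ at $b$} is a set of sections of the form
\[\{s\in\kb(t)\ |\ v_b(s-s_0)\geq j\}.\]
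The group $\Gamma_b$ permutes the discs of each level. By \eqref{Eq:nu}, $e_b$ is the largest level of a $\Gamma_b$-invariant disc. A disc lies in exactly one disc of each lower level, so every disc that contains an invariant disc is invariant.

Let $X'\simeq\F_m$ be a model and let $S'$ be the strict transform of $S$. It is the only section over $\kb$ that is preserved by $\tau$. If $m>0$, then $\tau$ preserves the negative section, and if $m=0$ it preserves some section of square $0$. Hence $(S')^2=-m$, and $X'\setminus S'$ is a torsor under a line bundle $\cL'$ of degree $m$. The generic fibres of $\cL$ and $\cL'$ are identified, so $\cL'=\cL(-\sum_bj_b\,b)$ for a $\Gamma$-invariant divisor $\sum_b j_b\,b$. The sections whose strict transforms do not meet $S'$ above $b$ form a disc $B_b(X')$ of level $j_b$. This disc is $\Gamma_b$-invariant, so $j_b\leq e_b$. Therefore
\[m=n-\sum_bj_b=\nu(X)+\deg D,\qquad D=\sum_b(e_b-j_b)\,b\geq0 .\]

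For the converse, observe that the points of $X'\setminus S'$ above $b$ correspond to the discs of level $j_b+1$ contained in $B_b(X')$. If such a disc is $\Gamma_b$-invariant, the orbit of the corresponding point has at most one point in each fibre. The elementary transformation at this orbit is a new model, in which $B_b(X')$ is replaced by the smaller disc. Indeed, in local coordinates centred at the point it is $(t,y)\dasharrow(t,y/t)$. Similarly, the elementary transformation at the orbit of the point of $S'$ above $b$ replaces $B_b(X')$ by the disc of level $j_b-1$ that contains it. Neither operation changes the discs outside the orbit of $b$.

Any two invariant discs at $b$ lie in a common disc, so one is obtained from the other by a sequence of these operations. Starting from $X$ and treating finitely many orbits one at a time, we thus reach any $\Gamma$-invariant system of levels $j_b\leq e_b$ with finite support.
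\end{proof}

\begin{corollary}\label{Cor:Wild}
The surface $X$ has a model isomorphic to $\F_0$ if and only if $\nu(X)=0$. It has a model isomorphic to $\F_1$ if and only if $\nu(X)=1$, or $\nu(X)=0$ and the base has a fixed point.\qed
\end{corollary}

\section{Connection between the families}\label{Sec:Connection}
We now follow a chain of links starting from $\Pp^2$, and show that each Mori fibration in it satisfies one of the conditions of Theorem~\ref{Main1}.

\begin{prop}\label{Prop:NecDP}
Let $X$ be a linearisable Mori fibration. Then $(K_X)^2\geq5$. If $X$ belongs to $\cD_8$, $\cD_5$ or $\cC_6$, it satisfies condition $(2)$ of Theorem~$\ref{Main1}$, and if $X$ belongs to $\cD_6$, it satisfies condition $(3)$.
\end{prop}
\begin{proof}
The conclusion holds for $\Pp^2$. By Theorem~\ref{Thm:Links} it suffices to show that if it holds for $X$ and $X\dasharrow X'$ is a link, then it holds for $X'$. The list of links gives $(K_{X'})^2\geq5$. We may therefore assume that $X'$ belongs to $\cD_8$, $\cD_6$, $\cD_5$ or $\cC_6$.

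If $X$ or $X'$ is a conic bundle, the link is of type I from $\cD_8$ to $\cC_6$ (with $r=2$), or its inverse, or an elementary transformation in $\cC_6$. In each case $X$ has a fixed point, and so does $X'$ by Remark~\ref{Rem:Fixed}. Otherwise we have a link $X\leftarrow Y\to X'$ of type II between Del Pezzo surfaces, and three cases remain.
\begin{itemize}
\item $r'=1$. The centre of $Y\to X'$ is a fixed point. This is enough unless $X'$ belongs to $\cD_6$. In that case $X$ belongs to $\cD_8$ and $r=3$. A fixed point of $X$ lifts to $Y$, so $X'$ satisfies $(3)$.
\item $r'\geq2$ and $r\geq2$. Then $X\neq\Pp^2$, and $X$ belongs to $\cD_6$ if and only if $X'$ does. By Lemma~\ref{Lem:Fixed}$(b)$, the link is a local isomorphism at every fixed point of $X$. It thus carries the fixed points of $X$, and the fixed points infinitely near them, injectively to those of $X'$.
\item $r'\geq2$ and $r=1$. Since $X'\neq\Pp^2$, the surface $X$ belongs to $\cD_6$ and $X'$ to $\cD_8$. Let $q\in X$ be as in $(3)$. If $q$ is the centre of $Y\to X$, then $Y$ has a fixed point by assumption. If not, $q$ lifts to a fixed point of $Y$. In both cases $X'$ has a fixed point.\qedhere
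\end{itemize}
\end{proof}

\begin{prop}\label{Prop:NecFn}
Let $X=\F_n$ be a linearisable surface of the family $\cC_8$. Then $X$ satisfies one of the conditions $(4)$, $(5)$, $(6)$ of Theorem~$\ref{Main1}$.
\end{prop}
\begin{proof}
The only link that enters $\cC_8$ from another family goes from $\Pp^2$ to $\F_1$. Hence there is a chain
\begin{equation}\label{Eq:Chain}
\F_1=X_0\dasharrow X_1\dasharrow\cdots\dasharrow X_l=X
\end{equation}
of elementary transformations and links of type IV, the latter occurring only at $\F_0$. By Lemma~\ref{Lem:Am}, $\Am(X)=\Am(X_0)=0$. So the action on the base lifts, and so do the actions on both factors if $n=0$. This proves $(5)$ when $n\geq1$ and $|N|$ is prime to $p$.

Suppose that $n=0$, and let $N_0$ be the subgroup of $G$ acting trivially on the base of $X_0$. If $|N_0|$ is prime to $p$, Proposition~\ref{Prop:Tame} applies to $X_0$ and embeds $G$ in $\GL(2,k)$. Otherwise, $X_0$ is as in Subsection~\ref{Sec:Wild}. The first surface $\F_0$ in \eqref{Eq:Chain} is a model of $X_0$, and so is $X_0=\F_1$ itself. By Corollary~\ref{Cor:Wild}, the base of $X_0$ has a fixed point. The point above it on the negative section is a fixed point of $X_0$. By Remark~\ref{Rem:Fixed}, each $X_i$ then has a fixed point. In both cases $X$ satisfies $(4)$.

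Finally, suppose that $n\geq1$ and that $p>0$ divides $|N|$. If \eqref{Eq:Chain} contains no link of type IV, then $X_0$ is a model of $X$, and $(6)$ follows from Corollary~\ref{Cor:Wild}. Otherwise, the last link of type IV ends at a model $X'\simeq\F_0$ of $X$, so $\nu(X)=0$. By the previous paragraph, $X'$ has a fixed point or $G$ embeds in $\GL(2,k)$. In the first case the base has a fixed point. In the second case it has one by Lemma~\ref{Lem:Triangular}, because the translations in $N$ form a non-trivial normal $p$-subgroup of $G$. So $(6)$ holds.
\end{proof}

\subsection{Proof of Theorems \ref{Main1} and \ref{Main2}}

\begin{proof}[Proof of Theorem $\ref{Main1}$]
The conditions are necessary by Remark~\ref{Rem:Families} and Propositions~\ref{Prop:NecDP} and~\ref{Prop:NecFn}. Let us check that each is sufficient.

Case $(1)$ is given by Lemma~\ref{Lem:FewFibres}. In case $(2)$, we use Lemma~\ref{Lem:DP8} for $\cD_8$, Proposition~\ref{Prop:DP56} for $\cD_5$, and Lemmas~\ref{Lem:FewFibres} and~\ref{Lem:DP8} for $\cC_6$. Case $(3)$ is Proposition~\ref{Prop:DP56}. Case $(4)$ follows from Lemma~\ref{Lem:DP8} and Proposition~\ref{Prop:F0}. Case $(5)$ is Proposition~\ref{Prop:Tame}, applied to the negative section. In case $(6)$, $X$ has a model $\F_1$ by Corollary~\ref{Cor:Wild}, and we contract its negative section.
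\end{proof}

\begin{corollary}\label{Cor:Inv}
Let $G$ have order $2$. A Mori fibration $X$ is linearisable if and only if $(K_X)^2\geq5$ and $X$ has a fixed point.
\end{corollary}
\begin{proof}
A linear map of square one has an eigenvector over $k$. Applying this to tangent spaces, we see that the blow-up of a fixed point has a fixed point. So for this group the existence of a fixed point is a birational invariant. An involution of $\Pp^2$ has one: if it is given by a matrix $M$ with $M^2=c\in k^*$, then $(c/\det M)M$ has square one. The conditions are thus necessary.

Conversely, assume that they hold. We have just checked the condition in $(3)$, and those in $(1)$, $(2)$ and $(4)$ are clear. An action on $\Pp^1$ with a fixed point lifts, which gives $(5)$. In the situation of $(6)$, $G=N$ is generated by a translation $y\mapsto y+u(t)$. Taking $s=0$ in \eqref{Eq:nu} gives $e_b=v_b(u)$, so $\nu(X)=0$, and every $k$-point of the base is fixed.
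\end{proof}

The maps $g_d$ are arithmetic relatives of Iskovskikh's non-linearisable action of $\mathfrak S_3\times\Z/2\Z$ \cite{Isk08}, which N.~Lemire, V.~Popov and Z.~Reichstein proved to be stably linearisable \cite{LPR06}. Here the Galois group plays the role of the elements of order $2$.

\begin{proof}[Proof of Theorem $\ref{Main2}$]
\emph{The involution $\iota$.} Let $\theta_1,\theta_2,\theta_3$ be the roots of $T^3-T-1$. This polynomial has discriminant $-23$ and Galois group $\mathfrak S_3$. The roots of
\[f(t)=23\,(t^6-6t^4+9t^2+23)\]
are the six distinct differences $\theta_i-\theta_j$, $i\neq j$. Let $X\to\Pp^1$ be the conic bundle $xy=f(t)z^2$, completed at infinity by the chart $(1/t,(x/t^3:y/t^3:z))$. It is smooth and has six singular fibres, so $(K_X)^2=2$. In the coordinates $(t,y/z)$, the map $\iota$ is the automorphism
\[(t,(x:y:z))\mapsto(-t,(y:x:z))\]
of $X$. It fixes the rational point $(0,(23:23:1))$.

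The components of a singular fibre are $x=0$ and $y=0$. The Galois group preserves these two labels and $\iota$ exchanges them. So an element of $\Gamma$ exchanges the components above $\theta_i-\theta_j$ exactly when it has the form $(\iota,\sigma)$, where $\sigma$ induces the transposition $(i\ j)$. Over $\Q$, the surface $X$ therefore belongs to $\cC_2$, and is not linearisable by Theorem~\ref{Main1}.

Over each completion of $\Q$, the Galois group of $T^3-T-1$ is a proper subgroup of $\mathfrak S_3$. This is clear over $\R$. For $\ell\neq23$ the splitting field is unramified, hence cyclic. For $\ell=23$, the simple root $3$ modulo $23$ lifts to $\Q_{23}$. A proper subgroup of $\mathfrak S_3$ contains at most one transposition, so at most two singular fibres have their components exchanged. Contracting components in the others, we obtain a Mori fibration of degree at least $6$ with a fixed point. It is linearisable by Corollary~\ref{Cor:Inv}.

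\smallskip
\emph{A criterion for $g_d$.} Let $k$ be a field of characteristic zero. We claim that
\begin{equation}\label{Eq:Criterion}
g_d\text{ is linearisable over }k\iff\text{one of }d,\ -3,\ -3d\text{ is a square in }k.
\end{equation}
The quadric $Q_d$ has discriminant $-3d$. Suppose that this is not a square, so that $Q_d$ belongs to $\cD_8$. Over $\kb$, the map $g_d$ fixes exactly four points, given by
\[x=y=z^2-dw^2=0\qquad\text{and}\qquad w=z=x^2+xy+y^2=0 .\]
One of them is rational if and only if $d$ or $-3$ is a square, and \eqref{Eq:Criterion} follows from Theorem~\ref{Main1}$(2)$. Suppose now that $-3d$ is a square. Then $Q_d\simeq\Pp^1\times\Pp^1$, and $g_d$ preserves both projections as it has odd order. Every action of $\Z/3\Z$ on $\Pp^1$ lifts: if $M\in\GL(2,k)$ and $M^3=c\in k^*$, then $(\det M/c)M$ has cube one. Since $\Z/3\Z$ embeds in $\GL(2,k)$, condition $(4)$ holds. This proves \eqref{Eq:Criterion}.

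\smallskip
\emph{End of the proof of $(1)$.} None of $13$, $-3$, $-39$ is a square in $\Q$. However, $13$ is a square in $\R$ and in $\Q_3$, $-3$ is a square in $\Q_{13}$, and $-39\equiv1\pmod 8$ is a square in $\Q_2$. For any other prime $\ell$, the numbers $13$ and $-3$ are units of $\Z_\ell$, and if neither is a square then their product is one.

\smallskip
\emph{Proof of $(2)$.} Let $d,d'>1$ be distinct square-free integers. By \eqref{Eq:Criterion}, $g_d$ is not linearisable over $\Q$. Over the real field $\Q(\sqrt d)$, the map $g_d$ is linearisable and $g_{d'}$ is not. The groups that they generate are thus not conjugate.

\smallskip
\emph{Proof of $(3)$.} Let $\zeta$ be a primitive cube root of unity. We identify the $(x,y)$-plane with the Weil restriction of $\A^1$ from $\Q(\zeta)$ to $\Q$ by $u=x-\zeta y$, and write $\bar u=x-\zeta^2y$. In the chart $w=1$, the quadric is $u\bar u=z^2-d$ and $g_d$ is $(u,z)\mapsto(\zeta u,z)$. Let $C$ be the conic $s\bar s=1$ in the same Weil restriction. It is birational to $\Pp^1$ over $\Q$. The formulas
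\[s'=s\,\bar u/u,\qquad u'=u/s'\]
define over $\Q$ a birational map $(u,z,s)\dasharrow(u',z,s')$ of $Q_d\times C$, with inverse given by $u=u's'$ and $s=s'u/\bar u$. It conjugates $g_d\times\mathrm{id}$ to
\[(u',z,s')\mapsto(u',z,\zeta s').\]
As $Q_d$ is rational, we obtain the action on $\A^1\times(\Pp^1\times C)$ which is trivial on the first two factors. The action on the completion $\Pp^1$ of $C$ is faithful and lifts. By Proposition~\ref{Prop:Tame}, $\Pp^1\times C$ is equivariantly birational to a two-dimensional representation $V$. Hence $g_d\times\mathrm{id}$ is conjugate to a linear automorphism of $\A^1\times V=\A^3$.
\end{proof}

\end{document}
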